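\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,a4wide,theorem}

{\theorembodyfont{\slshape}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}}
{\theorembodyfont{\upshape}
\newtheorem{remark}[proposition]{Remark}}

\newcommand\qed{\hfill$\square$}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bfb{{\mathbf b}}
\newcommand\calA{{\mathcal A}}
\newcommand\calL{{\mathcal L}}
\newcommand\calO{{\mathcal O}}
\newcommand\calR{{\mathcal R}}
\newcommand\hh{{\mathrm h}}
\newcommand\hp{{\mathrm{h_p}}}
\newcommand\hM{{\mathrm{h_M}}}
\newcommand\Mah{{\mathrm M}}
\newcommand\tilP{{\widetilde P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title{The Eisenstein Theorem with Optimal Height}
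\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the quantitative Eisenstein theorem of Bilu and Borichev with the best possible main term $(2n-1)\hp(P)$ in place of $(3n-1)\hp(P)$, with smaller secondary terms, and for an arbitrary defining polynomial~$P$. Examples show that each secondary term is asymptotically optimal too. For a separable~$P$ with integral coefficients we show that the lowest non-zero coefficient of the resultant of~$P$ and~$P'_w$ is itself an Eisenstein constant. Ramified Laurent series are covered as well.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let~$K$ be a number field and $P(z,w)\in K[z,w]$ a non-zero polynomial with $\deg_zP\le m$ and $\deg_wP=n$, where $m,n\ge1$. Let $f(z)=\sum_{k\ge0}a_kz^k\in\bar K[[z]]$ satisfy $P(z,f(z))=0$. Eisenstein observed in 1852 that the denominator of~$a_k$ divides $T^{k+1}$ for some fixed integer~$T\ge1$. Diophantine applications require a bound for this ``Eisenstein constant'' in terms of~$P$, together with a matching bound at the infinite places.

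We use the language of~\cite{BB13}. An \textsl{$M_K$-divisor} is a family $\calA=(A_v)$ of positive real numbers, indexed by the places of~$K$ and almost all equal to~$1$. It is \textsl{effective} if all $A_v\ge1$, and its \textsl{height} is
$$
\hh(\calA)=\sum_{v\in M_K}\frac{[K_v:\Q_v]}{[K:\Q]}\log^+A_v .
$$
The problem is to find divisors~$\calA'$ and~$\calA$ of small height such that
\begin{equation}
\label{ebound}
|a_k|_v\le A'_vA_v^k\qquad\text{for all $k\ge0$, all $v\in M_K$ and all extensions of~$v$ to~$\bar K$.}
\end{equation}

After the early estimates of Coates~\cite{Co70} and of Hilliker and Straus~\cite{HS83}, Schmidt~\cite{Sc90} reduced the problem to bounding the $v$-adic radii of convergence, for which he used a theorem of Dwork and Robba~\cite{DR79}. Dwork and van der Poorten~\cite{DP92} improved his treatment of the primes $p\le n$. These works give
$$
\hh(\calA')\le\hp(P)+O(\log n),\qquad \hh(\calA)\le(2n-1)\hp(P)+O\bigl(n\log(2mn)\bigr),
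$$
where $\hp(P)$ is the projective height, and the factor $2n-1$ is known to be optimal; see \cite[Section~1]{BB13}. However, they prove only $|a_k|_v\le A'_vA_v^{m+k}$, which is weaker than~\eqref{ebound}. Bilu and Borichev removed the shift by~$m$, but lost the optimal factor.

\begin{theorem}[Bilu, Borichev]
\label{tbb}
If~$P$ is irreducible, then~\eqref{ebound} holds with effective divisors satisfying
$$
\hh(\calA')\le\hp(P)+\log3,\qquad \hh(\calA)\le(3n-1)\hp(P)+3n\log(mn)+7n .
$$
\end{theorem}

We know of no later improvement; the survey \cite[Section~3.1]{Ro24} refers to the same articles. Our main result shows that nothing has to be lost.

\begin{theorem}
\label{tmain}
For every non-zero~$P$, estimate~\eqref{ebound} holds with effective divisors satisfying
\begin{equation}
\label{emain}
\hh(\calA')\le\hp(P)+\log2,\qquad \hh(\calA)\le(2n-1)\hp(P)+n\log(m+1)+2n\log(n+1)+4 .
\end{equation}
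\end{theorem}

At the finite places the result takes a particularly simple form. Write $P=z^N\bigl(q(w)+zP_1(z,w)\bigr)$ with $q\ne0$, and let $\lambda=\lambda(P)$ be the leading coefficient of~$q$.

\begin{theorem}
\label{tint}
Assume that the coefficients of~$P$ are algebraic integers and that the $w$-resultant of~$P$ and~$P'_w$ is not identically zero. Let~$\gamma$ be the lowest non-zero coefficient of this resultant. Then $\lambda\gamma^ka_k$ is an algebraic integer for every $k\ge0$.
\end{theorem}

Thus the primes $p\le n$ need no correcting factor, however singular the curve $P=0$ may be above $z=0$.

It is natural to ask whether the terms following $(2n-1)\hp(P)$ in~\eqref{emain} can be replaced by $O(n)$, or at least made independent of~$m$. The answer is negative. Denote by $E(m,n)$ the supremum of the numbers~$E$ with the following property: there are polynomials $P\in\Z[z,w]$ of arbitrarily large height, irreducible over $\Q(z)$, with $\deg_zP\le m$ and $\deg_wP=n$, having a root $f\in\bar\Q[[z]]$ for which~\eqref{ebound}, with $K=\Q$ and any~$\calA'$, forces $\hh(\calA)\ge(2n-1)\hp(P)+E$.

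\begin{theorem}
\label{tlow}
There is an absolute constant $c>0$ such that for $m\ge1$ and $n\ge2$
$$
E(m,n)\ge2n\log n-cn,\qquad E(m,n)\ge\left(1-\frac c{\log n}\right)n\log m-cn^2 .
$$
\end{theorem}

So, with the main term kept, neither the factor~$1$ in front of $n\log(m+1)$ nor the factor~$2$ in front of $n\log(n+1)$ in~\eqref{emain} can be replaced by a smaller constant. We do not determine the exact coefficient of $\log m$ for an individual~$n$, and we do not claim that the two secondary terms are attained simultaneously.

We also extend Theorem~\ref{tmain} to ramified Laurent series $\sum_{k\ge\kappa}a_kz^{k/e}$. Here we obtain the exponent $(k-\kappa)/e$, expected in \cite[Section~5]{BB13}, instead of the exponent $k/e-\lfloor\kappa/e\rfloor$ proved there.

As in~\cite{Sc90} and~\cite{BB13}, we first find a disc of convergence and then bound~$f$ on it. The loss in Theorem~\ref{tbb} occurs in the second step, where the disc is shrunk by a power of the height. We avoid it by applying the Gauss lemma, or its archimedean counterpart, to the analytic factorization $P=(w-f)Q$. In the first step we replace the results of \cite{DR79,DP92} by the study of a normalized discriminant as a function of the radius. The idea of exploiting the integrality of the slopes of such a function comes from the work of L\"utkebohmert~\cite{Lu93} and Ramero~\cite{Ra05} on the $p$-adic Riemann existence problem.

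\paragraph{Plan of the article}
Sections~\ref{snot} and~\ref{sest} contain the notation and the auxiliary estimates. The radius of convergence is bounded in Section~\ref{srad}, and the coefficients in Section~\ref{sloc}. Theorems~\ref{tmain} and~\ref{tint}, and the ramified version of the former, are proved in Section~\ref{sglo}. Section~\ref{slow}, which is independent of Sections~\ref{sest}--\ref{sglo}, is devoted to Theorem~\ref{tlow}.

\section{Notation and Conventions}
\label{snot}

The letter~$p$ stands for a prime or for~$\infty$, and~$\C_p$ is the completed algebraic closure of~$\Q_p$, with its standard absolute value $|\cdot|$. For $p<\infty$ the value group of~$\C_p$ is~$p^\Q$, and~$\calO$ is its valuation ring. The absolute values of a number field extend the standard ones of~$\Q$. For a polynomial or a vector, $|\cdot|$ means the largest absolute value of a coefficient, and
$$
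\hp(P)=\sum_{v\in M_K}\frac{[K_v:\Q_v]}{[K:\Q]}\log|P|_v .
$$
For a non-zero polynomial~$P$ over~$\C_p$ we put $\Mah(P)=|P|$ if $p<\infty$. If $p=\infty$, then $\Mah(P)$ is the Mahler measure, that is, the geometric mean of the modulus of~$P$ on the unit torus.

Write $P=p_n(z)w^n+\cdots+p_0(z)$. Its \textsl{roots} $f_1,\ldots,f_n$ are Puiseux series in~$z$, and its discriminant is $D_P=p_n^{2n-2}\prod_{i<j}(f_i-f_j)^2$. We say that~$P$ is \textsl{$w$-separable} if $n\ge1$ and $D_P\ne0$. The lowest non-zero coefficients of~$p_n$ and~$D_P$ are denoted by~$\beta$ and~$\delta$. The $w$-resultant of~$P$ and~$P'_w$ is $\pm p_nD_P$, so $\gamma=\pm\beta\delta$.

The \textsl{ramification index} of a Puiseux series is the least~$e$ for which it can be written as $\sum_{k\ge\kappa}a_kz^{k/e}$. The series \textsl{converges for $|z|<\rho$} if $|a_k|r^{k/e}\to0$ whenever $0<r<\rho$.

\section{Some Estimates}
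\label{sest}

\subsection{Local Estimates}

Let $P\in\C_p[z,w]$ be non-zero, with $\deg_zP\le m$ and $\deg_wP=n$. Recall (see \cite[Section~1.6]{BG06}) that~$\Mah$ is multiplicative, that $\Mah(P)\ge|\lambda(P)|$, and that $\Mah(P)^2\le(m+1)(n+1)|P|^2$ for $p=\infty$. Put
$$
B(P)=\begin{cases}2|P|/|\beta|,&p=\infty,\\ |P|/|\beta|,&p<\infty,\end{cases}
\qquad
\Delta(P)=\begin{cases}n^n\Mah(P)^{2n-2}/|\delta|,&p=\infty,\\ \Mah(P)^{2n-2}/|\delta|,&p<\infty,\end{cases}
$$
the second quantity being defined for $w$-separable~$P$.

\begin{proposition}
\label{proots}
We have $B(P)\ge1$ and $\Delta(P)\ge1$. The polynomial~$p_n$ has no zero with $0<|z|<B(P)^{-1}$, and~$D_P$ has no zero with $0<|z|<\Delta(P)^{-1}$.
\end{proposition}

\paragraph{Proof}
The claims on $B(P)$ follow from $|\beta|\le|P|$ and Cauchy's bound for the roots. Next, $|\delta|=\Mah(D_P)\prod\min\{1,|\zeta|\}$, where~$\zeta$ runs over the non-zero roots of~$D_P$. So it suffices to check that $\Mah(D_P)\le|\delta|\Delta(P)$. For $p<\infty$ this is clear. For $p=\infty$ apply Mahler's inequality $|\mathrm{disc}\,q|\le n^n\Mah(q)^{2n-2}$ from~\cite{Ma64} to $q=P(z,\cdot)$, and take the geometric mean over $|z|=1$. \qed

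\medskip

The next lemma passes from a mean value to a pointwise bound. Its first step is the averaging used in Cartan's identity of Nevanlinna theory. We write $\langle u\rangle_r$ for the mean of~$u$ over the circle $|z|=r$ in~$\C$.

\begin{lemma}
\label{lval}
Let~$f$ be holomorphic near the closed unit disc. Assume that for all but finitely many $c\in\C$ the function $f-c$ has at most~$m$ zeros in this disc, counted with multiplicity, and that $\langle\log^+|f|\rangle_1\le L$. Then $\log|f(z)|\le L+20m|z|$ for $|z|<1/4$.
\end{lemma}

\paragraph{Proof}
The function $u=\log^+|f|$ is subharmonic. Let~$U$ be its maximum on $|z|\le1/4$, attained at a point~$z_0$ with $|z_0|=1/4$. We may assume that $U>L$. Put $g=f\exp(-U)$. For almost every~$\zeta$ on the unit circle Jensen's formula gives
$$
\langle\log|g-\zeta|\rangle_1-\langle\log|g-\zeta|\rangle_{1/4}\le m\log4 .
$$
The mean of $\log|g-\zeta|$ over~$\zeta$ is $\log^+|g|=(u-U)^+$, which vanishes for $|z|=1/4$. Hence the quantity $I=\langle(u-U)^+\rangle_1$ is at most $m\log4$. Also, $\langle(U-u)^+\rangle_1\ge I+U-L$. The Poisson kernel at~$z_0$ lies between $3/5$ and $5/3$, so
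$$
0=u(z_0)-U\le\tfrac53I-\tfrac35(I+U-L).
$$
Therefore $U-L\le\frac{16}9I\le\frac52m$. Finally, $U-u$ is superharmonic and non-negative on $|z|\le1/4$, and $\langle u\rangle_{1/4}\le L$. Poisson's inequality for this smaller disc yields
$$
U-u(z)\ge\frac{1-4|z|}{1+4|z|}(U-L)\ge(1-8|z|)(U-L),
$$
that is, $u(z)\le L+8|z|(U-L)\le L+20m|z|$. \qed

\subsection{Global Estimates}

For polynomials over a number field~$K$ we write $\Mah_v$, $B_v$, $\Delta_v$ for the above quantities at the place~$v$.

\begin{proposition}
\label{pglob}
Let $P\in K[z,w]$ be non-zero, with $\deg_zP\le m$ and $\deg_wP=n$, and let $P^\circ\in K[z,w]$ be a $w$-separable divisor of~$P$. Then $\bigl(B_v(P)\Delta_v(P^\circ)\bigr)_{v\in M_K}$ is an effective $M_K$-divisor of height at most
$$
(2n-1)\hp(P)+(n-1)\log(m+1)+(2n-1)\log(n+1).
$$
\end{proposition}

\paragraph{Proof}
Effectivity follows from Proposition~\ref{proots}. Define~$\hM$ in the same way as~$\hp$, with~$\Mah_v$ in place of $|\cdot|_v$. This height is additive on products, and it is non-negative by the product formula, since $\Mah_v\ge|\lambda|_v$. Hence
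$$
0\le\hM(P^\circ)\le\hM(P)\le\hp(P)+\tfrac12\log\bigl((m+1)(n+1)\bigr).
$$
Put $n_\circ=\deg_wP^\circ\le n$. By the product formula, the height of our divisor equals
$$
\hp(P)+\log2+(2n_\circ-2)\hM(P^\circ)+n_\circ\log n_\circ .
$$
It remains to use $2n^n\le(n+1)^n$. \qed

\section{The Radius of Convergence}
\label{srad}

Put $c(p,e)=p^{e/(p-1)}$ if~$p$ is a prime dividing~$e$, and $c(p,e)=1$ in all other cases. In particular, $c(p,1)=1$.

\begin{theorem}
\label{trad}
Let $p<\infty$, let $P\in\C_p[z,w]$ be $w$-separable, and let~$f$ be a root of~$P$ of ramification index~$e$. Then $p_nf$ converges for $|z|<\bigl(c(p,e)\Delta(P)\bigr)^{-1}$.
\end{theorem}

For the proof we normalize $|P|=1$, so that $\Delta(P)^{-1}=|\delta|$. We shall construct a function on the curve $P=0$ which is a local parameter on the branch~$f$ and has the smallest conceivable norm over a large disc. This requires three lemmas.

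\subsection{Norms and Initial Vectors}

The algebra $F=\C_p(z)[w]/(P)$ is a product of fields and has dimension~$n$ over $\C_p(z)$. Let $f_1=f,f_2,\ldots,f_n$ be the roots of~$P$. For $b\in F$ let $b^{(i)}$ be the Puiseux series obtained by substituting $w=f_i$, and let
$$
\chi_b(z,X)=\prod_{i=1}^n\bigl(X-b^{(i)}\bigr)=X^n+c_1(z)X^{n-1}+\cdots+c_n(z)
$$
be the characteristic polynomial. For $r>0$ the Gauss absolute value on $\C_p(z)$ is given by $|\sum\alpha_kz^k|_r=\max|\alpha_k|r^k$. Put
$$
\|b\|_r=\max_j|c_j|_r^{1/j}.
$$
This is the largest value taken at~$b$ by the extensions of $|\cdot|_r$ to the factors of~$F$. Hence $\|\cdot\|_r$ is an ultrametric norm on the $\C_p(z)$-space~$F$.

We use the classical basis attached to a binary form (see~\cite{BM72}):
$$
\omega_0=1,\qquad\omega_j=p_nw^j+p_{n-1}w^{j-1}+\cdots+p_{n-j+1}w\qquad(1\le j\le n-1).
$$
For $j\ge1$ the element $\omega_j+p_{n-j}$ is a coefficient of $P(z,X)/(X-w)$. By the Gauss lemma, each $\omega_j^{(i)}$ lies in every valuation ring containing $p_0,\ldots,p_n$. So~$\omega_j$ is integral over $\calO[z]$. Together with the Vandermonde formula, this gives
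\begin{equation}
\label{eomega}
\|\omega_j\|_1\le1,\qquad\det\bigl(\omega_j^{(i)}\bigr)^2=D_P .
\end{equation}
Let~$\calL$ be the $\C_p[z,z^{-1}]$-module spanned by $\omega_0,\ldots,\omega_{n-1}$. For $b\in\calL$ all the~$c_j$ are Laurent polynomials.

For a non-zero $b\in\calL$ put $\ord b=\min_i\ord_zb^{(i)}$. The \textsl{initial vector} $\ini b\in\C_p^n$ consists of the coefficients of $z^{\ord b}$ in $b^{(1)},\ldots,b^{(n)}$. Then~$c_j$ has order at least $j\ord b$, and its coefficient at $z^{j\ord b}$ is, up to sign, the $j$-th elementary symmetric function of the entries of $\ini b$. Consequently,
\begin{equation}
\label{eshape}
\|b\|_r=r^{\ord b}\max\bigl\{|\ini b|,\ \alpha_1r^{\sigma_1},\ldots,\alpha_Nr^{\sigma_N}\bigr\}\qquad(r>0)
\end{equation}
with some $N\ge0$, some $\alpha_i\in p^\Q$ and some positive rational~$\sigma_i$.

Call~$r$ \textsl{generic} if $r\notin p^\Q$. For generic~$r$ and non-zero $b\in F$ there is a unique rational number $s_r(b)$, the \textsl{slope}, such that $\|b\|_r\in p^\Q r^{s_r(b)}$. If $b\in\calL$, then by~\eqref{eshape} the slope is the derivative of $\log\|b\|_r$ with respect to $\log r$, and
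\begin{equation}
\label{eslope}
s_r(b)\ge\ord b;\qquad\text{if $s_r(b)=\ord b$, then $\|b\|_r=|\ini b|\,r^{\ord b}$.}
\end{equation}

Fix an injective homomorphism $\epsilon\colon\Q/\Z\to\C_p^\ast$. The automorphism $z^\alpha\mapsto\epsilon(\alpha)z^\alpha$ of the field of Puiseux series takes~$f_i$ to~$f_{\tau(i)}$, for a certain permutation~$\tau$. The cycle of~$\tau$ containing~$1$ has length~$e$. The vector $\ini b$ is an eigenvector of the operator $(\xi_i)\mapsto(\xi_{\tau(i)})$, with eigenvalue $\epsilon(\ord b)$.

This operator has a \textsl{standard eigenbasis}. For each cycle, of length~$\ell$ say, and each $\ell$-th root of unity~$\zeta$, it contains the vector with entries $1,\zeta,\ldots,\zeta^{\ell-1}$ along the cycle (starting from its smallest index) and~$0$ elsewhere. The square of the determinant of this basis is $\pm\prod\ell^\ell$, the product being over the cycles. So the determinant has absolute value at most $|e|^{e/2}$.

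Now let $\bfb=(b_1,\ldots,b_n)$ be a basis of~$\calL$, and let $az^\nu$ be the lowest term of $\det\bigl(b_j^{(i)}\bigr)$. The square of this determinant lies in $\C_p(z)$, so $2\nu\in\Z$. Put
$$
\psi_\bfb(r)=\frac{\|b_1\|_r\cdots\|b_n\|_r}{|a|r^\nu}.
$$
We always have $\sum\ord b_j\le\nu$. Call~$\bfb$ \textsl{reduced} if the vectors $\ini b_j$ are linearly independent. In this case $\nu=\sum\ord b_j$ and $a=\det(\ini b_1,\ldots,\ini b_n)$.

\begin{lemma}
\label{lpsi}
If~$\bfb$ is reduced, then~$\psi_\bfb$ is non-decreasing and $\psi_\bfb\ge|e|^{-e/2}$.
\end{lemma}

\paragraph{Proof}
By~\eqref{eshape}, the function~$\psi_\bfb$ is non-decreasing and at least $|a|^{-1}\prod|\ini b_j|$. Standard eigenvectors with the same eigenvalue have disjoint supports, so the coordinates of $\ini b_j$ in the standard eigenbasis are bounded by $|\ini b_j|$. Hence $|a|\le|e|^{e/2}\prod|\ini b_j|$. \qed

\subsection{Orthogonal Bases}

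A basis of~$F$ is \textsl{$r$-orthogonal} if $\|\sum x_jb_j\|_r=\max\|x_jb_j\|_r$ for all $x_j\in\C_p(z)$.

For generic~$r$ the valued field $(\C_p(z),|\cdot|_r)$ has value group $p^\Q r^\Z$ and an algebraically closed residue field. It is a function field without transcendence defect over the algebraically closed field~$\C_p$. The generalized stability theorem \cite[Theorem~1.1]{Ku10} therefore gives the following: \textsl{the degree of any finite extension of $\C_p(z)$ equals the sum of the ramification indices of the extensions of $|\cdot|_r$ to it.}

\begin{lemma}
\label{lorth}
For generic~$r$, the module~$\calL$ has a reduced $r$-orthogonal basis~$\bfb$ with $2\sum s_r(b_j)\in\Z$. It satisfies $\psi_\bfb(r)\le\psi_{\bfb'}(r)$ for every basis~$\bfb'$ of~$\calL$.
\end{lemma}

\paragraph{Proof}
Let $|\cdot|_{(i)}$ be the extensions of $|\cdot|_r$ to the factors of~$F$, and let~$n_i$ be their ramification indices, so that $\sum n_i=n$. The value group of $|\cdot|_{(i)}$ is $p^\Q r^{\Z/n_i}$. By weak approximation there are $u_{ij}\in F$, for $0\le j<n_i$, with
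$$
|u_{ij}|_{(i)}=r^{j/n_i},\qquad|u_{ij}|_{(i')}<r^{j/n_i}\quad(i'\ne i).
$$
In a sum $\sum x_{ij}u_{ij}$ with coefficients not all zero, pick a term of largest norm, with index $(i,j)$ say. For $|\cdot|_{(i)}$ it is strictly larger than every other term. Hence the~$u_{ij}$ form an $r$-orthogonal basis of~$F$. The sum of their slopes is $\sum(n_i-1)/2$.

Two operations preserve orthogonality and the slopes modulo~$\Z$. One is multiplying a basis element by a non-zero scalar from $\C_p(z)$. The other is the \textsl{exchange}: given $b=\sum x_jb_j\ne0$, choose~$l$ with $\|x_lb_l\|_r$ maximal, and replace~$b_l$ by~$b$. Indeed, $\|b\|_r=\|x_lb_l\|_r$. If~$y$ is a combination of the other~$b_j$ and $x\in\C_p(z)$, then $\|xb+y\|_r\ge\|xx_lb_l\|_r=\|xb\|_r$, and hence also $\|xb+y\|_r\ge\|y\|_r$.

Clearing denominators, we get an orthogonal basis~$\bfb$ of~$F$ spanning a submodule $\calL'\subset\calL$ of finite codimension over~$\C_p$. If $\calL'\ne\calL$, take an eigenvector of~$z$ on $\calL/\calL'$. It has a representative $b\in\calL\smallsetminus\calL'$ with $(z-\zeta)b=\sum x_jb_j$, where~$\zeta$ and all the~$x_j$ lie in~$\C_p$. The exchange with this~$b$ gives a basis whose span contains both~$\calL'$ and~$b$. After finitely many steps we obtain an orthogonal basis of~$\calL$.

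Suppose that it is not reduced. Eigenvectors with distinct eigenvalues are independent, so there is a relation $\sum_{j\in J}x_j\ini b_j=0$, where $x_j\in\C_p^\ast$ and all the $\ord b_j$ with $j\in J$ are congruent to the same~$\alpha$ modulo~$\Z$. The element $b=\sum_{j\in J}x_jz^{\alpha-\ord b_j}b_j$ has order greater than~$\alpha$. Exchange it for the appropriate~$b_l$ and multiply it by $z^{\ord b_l-\alpha}$. This gives a basis of~$\calL$ with the same~$\nu$, in which $\sum\ord b_j$ has grown by at least $1/n!$. Since this sum never exceeds~$\nu$, we eventually reach a reduced basis.

Finally, let $b'_i=\sum_jt_{ij}b_j$ be any basis of~$\calL$. Orthogonality gives $\|b'_i\|_r\ge|t_{ij}|_r\|b_j\|_r$, whence $\prod\|b'_i\|_r\ge|\det(t_{ij})|_r\prod\|b_j\|_r$. As $\det(t_{ij})$ is a monomial in~$z$, this means that $\psi_{\bfb'}(r)\ge\psi_\bfb(r)$. \qed

\medskip

Let~$\xi$ be the standard eigenvector with eigenvalue $\epsilon(1/e)$ supported on the cycle containing~$1$. Its non-zero entries are the $e$-th roots of unity, and $\xi_1=1$.

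\begin{lemma}
\label{lpar}
Let $0<r_0<|\delta|\,|e|^{-e}$. Then there are $r>r_0$ and $b\in\calL$ such that
$$
\ord b=1/e,\qquad\ini b=\xi,\qquad\|b\|_r=r^{1/e}.
$$
\end{lemma}

\paragraph{Proof}
Let $\psi(r)$ be the infimum of $\psi_\bfb(r)$ over all reduced bases. By Lemma~\ref{lpsi}, it is non-decreasing and at least $|e|^{-e/2}$. By Lemma~\ref{lorth}, we have $\psi(r)\le\psi_\omega(r)$ for generic~$r$, where $\omega=(\omega_0,\ldots,\omega_{n-1})$. Letting~$r$ decrease to~$1$ and using~\eqref{eomega}, we find $\psi(1)\le|\delta|^{-1/2}$. It follows that $r_0<1$ and
$$
\log\psi(1)-\log\psi(r_0)\le\tfrac12\log\bigl(|e|^e/|\delta|\bigr)<\tfrac12\log(1/r_0).
$$
A non-decreasing function is differentiable almost everywhere, and the integral of its derivative does not exceed its increment. Hence there is a generic $r\in(r_0,1)$ at which $d\log\psi/d\log r$ exists and is less than $1/2$.

Take the basis~$\bfb$ of Lemma~\ref{lorth} for this~$r$. We have $\psi\le\psi_\bfb$ everywhere, with equality at~$r$, so the two functions have the same derivative at~$r$. Thus
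$$
\sum_{j=1}^n\bigl(s_r(b_j)-\ord b_j\bigr)=\sum_{j=1}^ns_r(b_j)-\nu<\frac12 .
$$
This sum lies in $\frac12\Z$ and its terms are non-negative. Therefore $s_r(b_j)=\ord b_j$ for every~$j$.

The vectors $\ini b_j$ form an eigenbasis, so $\xi=\sum_{j\in J}x_j\ini b_j$ with $x_j\in\C_p^\ast$ and $\ord b_j\equiv1/e$ modulo~$\Z$ for $j\in J$. The element $b=\sum_{j\in J}x_jz^{1/e-\ord b_j}b_j$ has order $1/e$ and initial vector~$\xi$. Each of its terms has slope $1/e$, so $s_r(b)=1/e$ by orthogonality. Now apply~\eqref{eslope}. \qed

\subsection{Convergence of the Roots}

\paragraph{Proof of Theorem~\ref{trad}}
Take~$r_0$, $r$ and~$b$ as in Lemma~\ref{lpar}, and put $z=t^e$. The three properties of~$b$ imply that
$$
t^{-n}\chi_b(t^e,tX)=X^{n-e}(X^e-1)-\sum_{i\ge1}t^iW_i(X),\qquad W_i\in\C_p[X],\quad|W_i|\le r^{-i/e}.
$$
The series $g(t)=b^{(1)}/t\in1+t\C_p[[t]]$ is a root of this polynomial.

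Choose $\theta\in\calO$ with $|\theta|^e=|e|^e/c(p,e)$. Then the binomial series $\Phi(Y)=(1+\theta Y)^{1/e}$ lies in $\calO[[Y]]$. This is clear if $p\nmid e$, and for $p\mid e$ it follows from $\bigl|\binom{1/e}k\bigr|\le|e|^{-k}p^{k/(p-1)}$.

Let $x\in\C_p$ satisfy $|x|<r^{1/e}$, and put $G(t)=g(\theta xt)$. Then $G^e=1+\theta tG^{e-n}W(t,G)$ with $W\in\calO[t,X]$, that is,
$$
G=\Phi\bigl(tG^{e-n}W(t,G)\bigr).
$$
Each coefficient on the right is a polynomial over~$\calO$ in the preceding coefficients of~$G$. By induction $G\in\calO[[t]]$. Hence $b^{(1)}$ converges for $|t|<|\theta|r^{1/e}$.

Let $\varrho\in p^\Q$ be smaller than $|\theta|r^{1/e}$. The ring~$\mathcal T$ of power series converging for $|t|\le\varrho$ is a principal ideal domain, and it contains~$b^{(1)}$. Since $b^{(1)}$ is a simple root of~$\chi_b$, we have
$$
f=\frac{\Theta\bigl(b^{(1)}\bigr)}{\frac{\partial\chi_b}{\partial X}\bigl(z,b^{(1)}\bigr)},\qquad\text{where}\quad\Theta(X)=\sum_{i=1}^nf_i\prod_{j\ne i}\bigl(X-b^{(j)}\bigr)\in\C_p(z)[X].
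$$
So $p_nf$ lies in the field of fractions of~$\mathcal T$. Being integral over $\C_p[z]$, it lies in~$\mathcal T$. Thus $p_nf$ converges for $|z|<|\theta|^er_0$. It remains to let~$r_0$ tend to $|\delta|\,|e|^{-e}$. \qed

\begin{corollary}
\label{crad}
Let $p\le\infty$. Let~$P^\circ$ be a $w$-separable divisor of a non-zero $P\in\C_p[z,w]$, and let~$f$ be a root of~$P^\circ$ of ramification index~$e$. Then~$f$ converges for $|z|<\bigl(c(p,e)B(P)\Delta(P^\circ)\bigr)^{-1}$.
\end{corollary}

\paragraph{Proof}
The leading coefficient of~$P^\circ$ divides~$p_n$. By Proposition~\ref{proots}, neither this coefficient nor $D_{P^\circ}$ has a non-zero root in the disc in question. For $p<\infty$, the inverse of the leading coefficient therefore converges there, and we apply Theorem~\ref{trad} to~$P^\circ$. For $p=\infty$, the curve $P^\circ=0$ is an unramified covering of the punctured disc, so~$f$ extends to it as a holomorphic function of~$z^{1/e}$. \qed

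\section{Local Eisenstein Theorem}
\label{sloc}

In this section $P\in\C_p[z,w]$ is non-zero, $\deg_zP\le m$ with $m\ge1$, and $\deg_wP=n$.

\subsection{The Regular Case}

The following statement takes the place of \cite[Lemma~2]{Sc90} and \cite[Proposition~4.1]{BB13}.

\begin{proposition}
\label{pgauss}
Let $f=\sum_{k\ge0}a_kz^k$ be a root of~$P$ converging for $|z|<\rho$, where $\rho\le1$. Put $H=|P|/|\lambda(P)|$. Then
$$
|a_k|\le\begin{cases}2H\bigl(63m\sqrt{n+1}\,\rho^{-1}\bigr)^k,&p=\infty,\\ H\rho^{-k},&p<\infty.\end{cases}
$$
\end{proposition}

\paragraph{Proof}
Dividing~$P$ by a monomial in~$z$, we may assume that $P(0,w)$ is monic, so that $H=|P|\ge1$. Write
\begin{equation}
\label{efact}
P(z,w)=\bigl(w-f(z)\bigr)Q(z,w).
\end{equation}
The coefficients of the $w$-polynomial~$Q$ are polynomials in~$z$ and~$f$, so they converge for $|z|<\rho$. Moreover, $Q(0,w)$ is monic.

Let $p<\infty$ and $r<\rho$. The Gauss norm $|\sum\alpha_{ij}z^iw^j|_r=\max|\alpha_{ij}|r^i$ is multiplicative, and $|Q|_r\ge1$. Hence
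$$
|a_k|r^k\le|w-f|_r\le|P|_r\le H,
$$
and we let~$r$ tend to~$\rho$.

Let $p=\infty$ and $r=\rho/2$. Take the logarithm of the modulus in~\eqref{efact}, and average it over the torus $|z|=r$, $|w|=1$. The factor $w-f$ contributes $\langle\log^+|f|\rangle_r$. By subharmonicity in~$z$, the factor~$Q$ contributes at least $\log\Mah\bigl(Q(0,w)\bigr)\ge0$. The mean square of~$P$ on the torus is at most $(n+1)H^2/(1-r^2)$. Thus
$$
\langle\log^+|f|\rangle_r\le L:=\log\Bigl(H\sqrt{4(n+1)/3}\Bigr).
$$
By~\eqref{efact}, the function $f-c$ has at most~$m$ zeros unless $P(z,c)$ vanishes identically, which happens for finitely many~$c$ only. Lemma~\ref{lval}, applied to $f(rz)$, shows that $|f|\le\exp(L+1)\le3.14H\sqrt{n+1}$ on the circle $|z|=\rho/(40m)$. For $k\ge1$ Cauchy's inequality gives
$$
|a_k|\le3.14H\sqrt{n+1}\,(40m/\rho)^k\le2H\bigl(63m\sqrt{n+1}/\rho\bigr)^k .
$$
Finally, $|a_0|\le2H$, because~$a_0$ is a root of the monic polynomial $P(0,w)$. \qed

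\medskip

Combining this with Corollary~\ref{crad} we obtain the following.

\begin{theorem}[Local Eisenstein Theorem, regular case]
\label{tloreg}
Let $f=\sum_{k\ge0}a_kz^k$ be a root of a $w$-separable divisor~$P^\circ$ of~$P$. Put $H=|P|/|\lambda(P)|$ and $\Xi=B(P)\Delta(P^\circ)$. Then $|a_k|\le H\Xi^k$ if $p<\infty$, and $|a_k|\le2H\bigl(63m\sqrt{n+1}\,\Xi\bigr)^k$ if $p=\infty$. \qed
\end{theorem}

\subsection{The General Case}

Now consider a root
\begin{equation}
\label{eram}
f(z)=\sum_{k\ge\kappa}a_kz^{k/e},\qquad a_\kappa\ne0,
\end{equation}
of ramification index~$e$. Let $\widehat P(t,w)=t^NP(t^e,t^\kappa w)$, where $N\in\Z$ is chosen so that~$\widehat P$ is a polynomial not divisible by~$t$. It has the same non-zero coefficients as~$P$.

\begin{theorem}[Local Eisenstein Theorem, general case]
\label{tlogen}
Let the series~\eqref{eram} be a root of a $w$-separable divisor~$P^\circ$ of~$P$. Put $H=|P|/|\lambda(\widehat P)|$ and
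$$
\Xi_e=\begin{cases}\bigl(126mn\sqrt{n+1}\bigr)^eB(P)\Delta(P^\circ),&p=\infty,\\ c(p,e)B(P)\Delta(P^\circ),&p<\infty.\end{cases}
$$
Then for $k\ge\kappa$ we have $|a_k|\le H\Xi_e^{(k-\kappa)/e}$ if $p<\infty$, and $|a_k|\le2H\Xi_e^{(k-\kappa)/e}$ if $p=\infty$.
\end{theorem}

\paragraph{Proof}
The~$e$ conjugates of~$f$ over $\C_p((z))$ are roots of~$P$ of order $\kappa/e$. So $e\le n$, and the $z$-adic Newton polygon of~$P$ has an edge of slope $-\kappa/e$ and width at least~$e$. The height of this edge is at most~$m$, whence $|\kappa|\le m$. Thus $\deg_t\widehat P\le em+|\kappa|n\le2mn$.

The power series $t^{-\kappa}f(t^e)=\sum_{k\ge0}a_{\kappa+k}t^k$ is a root of~$\widehat P$. By Corollary~\ref{crad}, it converges for $|t|<\bigl(c(p,e)B(P)\Delta(P^\circ)\bigr)^{-1/e}$. Apply Proposition~\ref{pgauss} to it, with $2mn$ in place of~$m$. \qed

\section{Global Eisenstein Theorem}
\label{sglo}

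In this section~$K$ is a number field. Any extension of a place $v\mid p$ to~$\bar K$ comes from an embedding $\bar K\to\C_p$, so the local theorems apply to it, and their bounds depend only on~$v$.

\paragraph{Proof of Theorem~\ref{tmain}}
Let $P^\circ\in K[z,w]$ be an irreducible factor of~$P$ having~$f$ as a root; it is $w$-separable. Put
$$
A'_v=\begin{cases}2|P/\lambda|_v,&v\mid\infty,\\ |P/\lambda|_v,&v\nmid\infty,\end{cases}
\qquad
A_v=\begin{cases}63m\sqrt{n+1}\,B_v(P)\Delta_v(P^\circ),&v\mid\infty,\\ B_v(P)\Delta_v(P^\circ),&v\nmid\infty.\end{cases}
$$
Both divisors are effective, and~\eqref{ebound} holds by Theorem~\ref{tloreg}. The product formula gives $\hh(\calA')=\hp(P)+\log2$. The bound for $\hh(\calA)$ follows from Proposition~\ref{pglob}, since $63m\sqrt{n+1}\le45(m+1)(n+1)$ and $\log45<4$. \qed

\paragraph{Proof of Theorem~\ref{tint}}
Apply Theorem~\ref{tloreg} with $P^\circ=P$ at a finite place~$v$. Here $|P|_v\le1$, so $H\le|\lambda|_v^{-1}$ and $\Xi=|P|_v^{2n-1}/|\gamma|_v\le|\gamma|_v^{-1}$. Hence $|\lambda\gamma^ka_k|_v\le1$ for every extension of~$v$. \qed

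\begin{remark}
The term $\hp(P)$ in the bound for $\hh(\calA')$ is also optimal. Indeed, for an integer $a\ge2$ the polynomial $w^n-aw^{n-1}+z$ has height $\log a$ and a power series root with $a_0=a$. Note also that~\eqref{ebound} implies $|a_k|_v\le\max\{1,|a_0|_v\}(A'_vA_v)^k$. So the main term $3n\hp(P)$ of \cite[Theorem~7.1]{BB13} can be replaced by $2n\hp(P)$.
\end{remark}

\begin{theorem}[Global Eisenstein Theorem, general case]
\label{tglogen}
Let $P\in K[z,w]$ be non-zero, with $\deg_zP\le m$ and $\deg_wP=n$, where $m\ge1$. Let the series~\eqref{eram}, with coefficients in~$\bar K$, be a root of~$P$ of ramification index~$e$. Then there are effective $M_K$-divisors~$\calA'$ and~$\calA$ such that $|a_k|_v\le A'_vA_v^{(k-\kappa)/e}$ for all $k\ge\kappa$ and all extensions of all $v\in M_K$, with $\hh(\calA')\le\hp(P)+\log2$ and
$$
\hh(\calA)\le(2n-1)\hp(P)+(n-1)\log(m+1)+(2n-1)\log(n+1)+e\log(180mn^3).
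$$
\end{theorem}

\paragraph{Proof}
Choose~$P^\circ$ as above. Let~$A_v$ be the quantity~$\Xi_e$ of Theorem~\ref{tlogen} at~$v$, and let~$A'_v$ be the corresponding~$H$, doubled at the infinite places. Apply Proposition~\ref{pglob}, together with $126mn\sqrt{n+1}\le180mn^2$ and $\sum_p\log c(p,e)\le e\log e\le e\log n$. \qed

\medskip

The secondary terms here are $O\bigl(n\log(2mn)\bigr)$ for every~$e$, whereas the corresponding bound in \cite[Section~6]{BB13} contains the term $7en$.

\section{Lower Bounds}
\label{slow}

In this section we prove Theorem~\ref{tlow}. We assume that $n\ge2$; an absolute value without a subscript is the archimedean one, and implied constants are absolute.

\subsection{From Real to Integral Polynomials}

For $q=q_ny^n+\cdots+q_0$ put $\calR(q)=q_n\,\mathrm{disc}\,q$. This is a form of degree $2n-1$ in $q_0,\ldots,q_n$ with integer coefficients. It is square-free over~$\C$, since the generic discriminant is irreducible.

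Fix an integer $\mu\ge0$ and a polynomial $g\in\Z[z]$. For $P\in\R[[z]][w]$ with $\deg_wP\le n$ put
$$
\tilP(z,y)=z^{-n\mu}P\bigl(z,g(z)+z^\mu y\bigr).
$$
Call~$P$ \textsl{admissible} if~$\tilP$ involves no negative power of~$z$. In this case write
$$
\calR(\tilP)=\gamma_0(P)+\gamma_1(P)z+\cdots .
$$
Let~$V$ be the real vector space of admissible polynomials with $\deg_zP\le n\mu+1$. It is defined by linear equations with integer coefficients, so $V_\Z=V\cap\Z[z,w]$ is a lattice in it. If we \textsl{truncate} an admissible~$P$ by deleting all terms divisible by $z^{n\mu+2}$, we get an element of~$V$, and~$\tilP$ does not change modulo~$z^2$.

\begin{proposition}
\label{parith}
If $P^\ast\in V$ and $\gamma_0(P^\ast)\ne0$, then
$$
E(n\mu+1,n)\ge\log\frac{|\gamma_0(P^\ast)|}{|P^\ast|^{2n-1}}-n\log2 .
$$
\end{proposition}

\paragraph{Proof}
Let $q,q^\ast\in\Z[y]$ have degree at most~$n$. Substitute $y=(w-g)/z^\mu$ in $z^{n\mu}(q+zq^\ast)$ and truncate. This gives $P\in V_\Z$ with $\tilP\equiv q+zq^\ast$ modulo~$z^2$. In particular, the linear map $P\mapsto(q,q^\ast)$ on~$V$ is surjective. We have $\gamma_0=\calR(q)$ and $\gamma_1=\sum_jq_j^\ast\,\partial\calR/\partial q_j$. Since~$\calR$ is square-free, $\gamma_0$ and~$\gamma_1$ are coprime polynomial functions on $V\otimes\C$. So the set~$Z$ of their common zeros has codimension at least~$2$.

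Choose $P_0\in V_\Z$ with $\tilP_0\equiv y^n-2y-2-z$ modulo~$z^2$. The formula for the discriminant of a trinomial gives
$$
\gamma_0(P_0)=\pm2^{n-1}\bigl(n^n+2(-1)^n(n-1)^{n-1}\bigr),\qquad\gamma_1(P_0)=\pm2^{n-2}(n-1)n^n .
$$
These numbers have no common odd prime divisor, and $2^{n+1}\nmid\gamma_0(P_0)$.

Let $0<X<|\gamma_0(P^\ast)|/|P^\ast|^{2n-1}$. The inequality
\begin{equation}
\label{econe}
|\gamma_0(P)|>X|P|^{2n-1}
\end{equation}
defines a non-empty open cone in~$V$, whose integral points are Zariski dense. The directions of the lines joining~$P_0$ to~$Z$ lie in a proper algebraic subset. So there is $P_1\in V_\Z$ in the cone for which the polynomials $\gamma_0(P_0+tP_1)$ and $\gamma_1(P_0+tP_1)$ have no common complex root~$t$. The ideal they generate in $\Z[t]$ then contains an integer $N\ge1$.

Let~$t$ be a large positive multiple of $2^{n+1}N$, and put $P=P_0+tP_1$. Then~\eqref{econe} holds and $2^{n+1}\nmid\gamma_0(P)$. A common prime divisor of $\gamma_0(P)$ and $\gamma_1(P)$ divides~$N$, hence~$t$, hence both $\gamma_0(P_0)$ and $\gamma_1(P_0)$; so it equals~$2$. Further, $\tilP(0,y)\equiv y^n-2y-2$ modulo~$4$. These two facts show that the coefficients of~$P$ are coprime. Thus $\hp(P)=\log|P|$, which tends to infinity with~$t$.

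By the Eisenstein criterion, $\tilP(0,y)$ is irreducible of degree~$n$. Hence the roots $y_1,\ldots,y_n$ of~$\tilP$ are power series conjugate over~$\Q$, and so are the roots $g+z^\mu y_i$ of~$P$. In particular, $P$ is irreducible over $\Q(z)$.

Suppose that one of the roots of~$P$ satisfies~\eqref{ebound}, and let~$p$ be an odd prime divisor of $\gamma_0(P)$. Since~\eqref{ebound} holds for all extensions of $|\cdot|_p$, all the~$y_i$ converge in~$\C_p$ for $|z|_p<A_p^{-1}$. The identity
$$
\calR(\tilP)=p_n^{2n-1}\prod_{i<j}(y_i-y_j)^2
$$
shows that $\calR(\tilP)\in\Z[z]$ has no simple zero in this disc. But $p\nmid\gamma_1(P)$, so by Hensel's lemma it has a simple zero of absolute value $|\gamma_0(P)|_p$. Therefore $A_p\ge|\gamma_0(P)|_p^{-1}$. Summing over~$p$, we obtain
$$
\hh(\calA)\ge\log|\gamma_0(P)|-n\log2\ge(2n-1)\hp(P)+\log X-n\log2 .\eqno\square
$$

\subsection{Dependence on the $w$-degree}

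Take $\mu=0$, $g=0$ and $P^\ast=q(w)$, so that $\gamma_0(P^\ast)=\calR(q)$. Already $q=w^n-1$ gives $E(1,n)\ge n\log(n/2)$.

The factor~$2$ comes from a theorem of Michelen and Yakir \cite[Theorem~1]{MY25}, which is used nowhere else in this article. It implies that, for a polynomial~$q$ of degree~$n$ whose coefficients are independent uniform signs $\pm1$, the quantity $n^{-1}\bigl(\log|\mathrm{disc}\,q|-2n\log n\bigr)$ converges in probability to a finite constant. So for every large~$n$ there is~$q$ with $|q|=1$ and $\log|\calR(q)|\ge2n\log n-O(n)$. As $E(m,n)$ is non-decreasing in~$m$, the first inequality of Theorem~\ref{tlow} follows.

\subsection{Dependence on the $z$-degree}

Here we need an admissible polynomial whose mass is spread evenly over many coefficients. We build it from powers of a Blaschke factor.

\begin{lemma}
\label{lflat}
For $0\le j\le n$ let $F_j=(1-z^2)(3z-1)^j(3-z)^{-n}=\sum_{k\ge0}F_{jk}z^k$. Then $\sum_k|F_{jk}|2^k\le5\cdot7^n$. Moreover, the sum of $|F_{jk}|$ over~$k$ in any residue class modulo~$n$ is at most $\eta=Cn^{-1/2}$, where $C\ge1$ is an absolute constant.
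\end{lemma}

\paragraph{Proof}
The weighted norm in the first claim is submultiplicative, and it equals $5$, $7$ and~$1$ for $1-z^2$, $3z-1$ and $(3-z)^{-1}$ respectively. This proves the first claim, and shows that the indices $k\ge3n$ contribute at most $5(7/8)^n$ to the second sum. So it suffices to prove that $F_{jk}=O(n^{-1/2})$.

Let $\sigma(z)=(3z-1)/(3-z)$. For $z=\exp(i\theta)$ we have $\sigma(z)=\exp\bigl(i\varphi(\theta)\bigr)$ with real~$\varphi$, and
$$
\varphi'(\theta)=\frac4{5-3\cos\theta},\qquad|\varphi''(\theta)|\ge\frac3{16}|\sin\theta|,\qquad|1-z^2|=2|\sin\theta| .
$$
Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St93} states that $\int A\exp(i\Psi)=O\bigl(\Lambda^{-1/2}(\sup|A|+\int|A'|)\bigr)$ on any interval where the real phase satisfies $|\Psi''|\ge\Lambda$. For $j\ge1$ apply it with $\Psi=j\varphi-k\theta$ and $A=1-z^2$ on each of the at most four arcs where $2^{-l-1}\le|\sin\theta|\le2^{-l}$. Such an arc contributes $O(2^{-l/2}j^{-1/2})$. Summing over $l\ge0$, we see that all Taylor coefficients of $(1-z^2)\sigma^j$ are $O\bigl((j+1)^{-1/2}\bigr)$; this is trivially true for $j=0$ too.

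The Taylor coefficients of $(3-z)^{j-n}$ are non-negative, with sum $2^{j-n}$. Hence $F_{jk}=O\bigl(2^{j-n}(j+1)^{-1/2}\bigr)=O(n^{-1/2})$. \qed

\paragraph{End of the proof of Theorem~\ref{tlow}}
For an integer $s\ge1$ and a series~$F$ put $F^{[s]}(z)=\prod_{i=0}^{s-1}F(z^{n^i})$. Since $F^{[s]}(z)=F(z)F^{[s-1]}(z^n)$, Lemma~\ref{lflat} and induction show that all coefficients of~$F_j^{[s]}$ are bounded by~$\eta^s$. Take
$$
g=(3z-1)^{[s]},\qquad\phi=(3-z)^{[s]},\qquad u=(1-z^2)^{[s]},\qquad\mu=7sn^s,
$$
so that $F_j^{[s]}=ug^j\phi^{-n}$.

Since $\sigma(1/z)=1/\sigma(z)$, we have
$$
S:=u\phi^ng^{-n}=\pm z^{\deg u}F_n^{[s]}(1/z).
$$
Expand~$S$ in a Laurent series on the unit circle, and let~$S_0$ be the finite sum of its terms with exponent greater than~$-\mu$. The coefficients of~$S_0$ are bounded by~$\eta^s$.

Put $\varrho=2^{1/n^{s-1}}$. By the first claim of Lemma~\ref{lflat}, the moduli of the coefficients of $F_n^{[s]}$, weighted by~$\varrho^k$, have sum at most $(5\cdot7^n)^s$. Hence the moduli of the coefficients of $S-S_0$ have sum at most $(5\cdot7^n)^s\varrho^{-\mu}=(5\cdot7^n2^{-7n})^s$. The same sum for~$g^n$ is at most~$4^{sn}$. So the coefficients of the Laurent polynomial
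$$
T=u\phi^n-S_0g^n=(S-S_0)g^n
$$
are bounded by $(5\cdot4^{-n})^s\le\eta^s$.

Now consider
$$
P=u\phi^{-n}(w-g)^n+z^{n\mu}(S_0w^n+T)\in\R[[z]][w].
$$
Its coefficients are bounded by $2^{n+1}\eta^s$, and
$$
\tilP=u\phi^{-n}y^n+u\phi^n+S_0\bigl((g+z^\mu y)^n-g^n\bigr).
$$
The last summand is a polynomial divisible by~$z$. Thus~$P$ is admissible and $\tilP(0,y)=3^{-sn}y^n+3^{sn}$, which gives $|\gamma_0(P)|=n^n3^{-sn}$. Proposition~\ref{parith}, applied to the truncation of~$P$, yields
\begin{equation}
\label{es}
E(7sn^{s+1}+1,n)\ge-sn\log3-(2n-1)\log\bigl(2^{n+1}\eta^s\bigr)\ge sn(\log n-c_1)-c_1n^2
\end{equation}
with an absolute constant $c_1>0$.

Put $\vartheta=1-(c_1+1)/\log n$. It suffices to show that $E(m,n)\ge\vartheta n\log m-O(n^2)$. If $\vartheta\le0$ or $m\le7n^2$, this follows from $E(m,n)\ge0$. Otherwise let $s\ge1$ be the largest integer with $7sn^{s+1}<m$. Then $\log m\le s(\log n+1)+2\log n+2$. Since $\vartheta(\log n+1)\le\log n-c_1$, we get
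$$
\vartheta n\log m\le sn(\log n-c_1)+O(n^2),
$$
and~\eqref{es} completes the proof. \qed

\end{document}
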